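\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\ideal}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Sing}{Sing}

\title{Subresultant deflation and the local topology\\ of resultant and discriminant hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y\subset\C^n$ be the hypersurface defined by a resultant or a discriminant. For $n=2$ and under three generic assumptions, Imbach, Moroz and Pouget described the singular points of $Y$ by two subresultant equations, whose regular solutions are the nodes and the ordinary cusps. We give a system of this kind in every dimension, for any number of common roots with any multiplicities. Assuming only that the fibre above a point is finite, we prove that the point is a regular solution if and only if $Y$ is reduced there and homeomorphic to an explicit normal form. For projections of smooth varieties, we prove that the multiplicity of an isolated solution of a square system is a topological invariant of $Y$. For $n\ge4$, under a dimension condition, so is the number of generic singularities of each type into which a degenerate point splits. The systems lead to a certified subdivision algorithm without auxiliary variables.
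\end{abstract}

\section{Introduction}

Let $P$ and $Q$ be polynomials in $x=(x_1,\dots,x_n)$ and $z$. Let $f$ be their resultant in $z$, or the discriminant of $P$ when $Q=P_z$. The hypersurface $Y=\{f=0\}$ is the projection of $X=\{P=Q=0\}$. It is singular even for generic input, and the usual equations of its singular points are overdetermined, so interval Newton methods cannot certify them. One needs a system with the right number of equations, and one needs to know at which singularities it is regular.

For $n=2$ this was achieved by Imbach, Moroz and Pouget \cite[Theorems 1 and 2]{IMP}, partly after work of Recknagel. They assume that $(A_1)$ $X$ is smooth, $(A_2)$ the gcd of $P$ and $Q$ has degree at most two in each fibre, with equality in finitely many, and $(A_3)$ the leading coefficients have no common zero. The singular points are then the solutions of $s_{11}=s_{10}=0$, $s_{22}\ne0$, where the $s_{ij}$ are subresultant coefficients. The regular solutions are exactly the nodes and the ordinary cusps.

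\paragraph{Contribution and overview.}
Section~\ref{sec:sres} gives a subresultant system for every $n$ and every degree of the gcd. Section~\ref{sec:plane} treats plane curves without $(A_1)$--$(A_3)$ and recovers the above criterion.

The main results are in Section~\ref{sec:reg}. Theorem~\ref{th:main} characterizes the regular solutions by the embedded topological type of $Y$, in every dimension and without $(A_1)$--$(A_3)$. Theorem~\ref{th:mult} deals with the other solutions: under $(A_1)$ and a dimension condition, the topological type determines their multiplicities. Neither theorem requires the degenerate points to be isolated. Section~\ref{sec:algo} derives certified algorithms, which we have not implemented.

\paragraph{Notations.}
We speak of the \emph{resultant case} and the \emph{discriminant case}. In local statements, the coefficients of $P$ and $Q$ may lie in the ring $\OO$ of holomorphic germs at a point $p\in\C^n$. We say that $X$ is \emph{smooth} at a point if $dP\wedge dQ\ne0$ there.

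Our only standing assumption is that $P(p,z)$ and $Q(p,z)$ are not both the zero polynomial. After a substitution $z\mapsto z_0+1/z$, and possibly an exchange of $P$ and $Q$, the leading coefficient $L_P$ does not vanish at $p$. This changes $f$ at most by a sign, and makes the points of $X$ at infinity finite. We always work in such a chart. In the discriminant case, $Q$ is the derivative of the new $P$.

Let $d=\deg_zP$. We give $Q$ a formal degree at least $d-1$, which multiplies $f$ by a unit. For $j<d$, the $j$th subresultant is $S_j=s_{jj}z^j+\dots+s_{j0}$. We set $S_d=P$ and $s_j=s_{jj}$. Recall that the degree of $\gcd(P(p,z),Q(p,z))$ is the least $k$ with $s_k(p)\ne0$, and that $S_j(p,z)=0$ for $j<k$ \cite{Kah}.

The \emph{weight} of a root of this gcd is its multiplicity in the gcd. The \emph{type} of $p$ is the unordered list $\lambda=(m_1,\dots,m_r)$ of the weights of the complex roots $\gamma_1,\dots,\gamma_r$. We put
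\[
k=\sum m_i,\qquad
\ell=\begin{cases}k-r&\text{(resultant)},\\0&\text{(discriminant)},\end{cases}
\qquad c=c(\lambda)=k+\ell .
\]
The type made of $j$ ones is written $(1^j)$.

\paragraph{Previous and related work.}
Regular systems with auxiliary variables were later obtained for plane projections of curves \cite{IMP2,KLMP}, and for projections to $\R^3$ of generic surfaces of $\R^4$ \cite{DMP}. Describing root multiplicities by subresultants is classical; see \cite{HY}. First subresultants are related to adjoint curves and to the delta invariant in \cite{Bu,BD}, and our Theorem~\ref{th:plane} is an elementary statement in the same vein. The use of Fitting ideals for multiple points comes from Mond and Pellikaan; see \cite{KLU}.

The normal forms below are the classical ones for stable singularities of corank one. The fact that transversality yields them is standard; compare the stability criterion of Marar and Mond \cite{MM}. What we add is the passage from topology back to the equations.

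For plane curves, this passage is given by Milnor's formula for the delta invariant \cite{Mi}. For finitely determined germs $(\C^2,0)\to(\C^3,0)$, Fern\'andez de Bobadilla, Pe\~nafort Sanchis and Sampaio \cite{FPS} proved that the numbers $C$ of cross-caps and $T$ of triple points are determined by the topology of the image. They use the expression of $C-3T$ as a linking number, due to N\'emethi and Pint\'er; see \cite{PS}. Our identity \eqref{eq:wind} plays a similar role in higher dimension. Invariance of this kind is not automatic: a counterexample to the topological invariance of the multiplicity of a hypersurface has recently been announced \cite{OA}.

\section{Subresultant based deflation in any dimension}

\subsection{Multiple points via subresultants}\label{sec:sres}

Fix $k\ge1$ and $\ell$. Let $T_j$ be the subresultants of $S_k$ and $\partial_zS_k$, and let $t_j$ be their principal coefficients. The \emph{deflation system} $F=F_{k,\ell}$ consists of the $k$ coefficients of $S_{k-1}$ and the $\ell$ coefficients of $T_{\ell-1}$. It has $c=k+\ell$ equations. Its constraint is $u\ne0$, where $u=s_kt_\ell$ in the resultant case and $u=s_k$ in the discriminant case. For $k=2$ and $\ell=0$, the equations are those of \cite{IMP}.

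\begin{Theorem}\label{th:sets}
On $\{L_P\ne0\}$, the solutions of $F=0$, $u\ne0$ are the points where the gcd has degree $k$ and, in the resultant case, $k-\ell$ distinct roots. At such a point the order of $f$ is at least $k$, with equality if $X$ is smooth above the point.
\end{Theorem}

Thus each point $p\in Y$ solves its own system. We call $p$ \emph{regular} if $dF(p)$ has rank $c$. We call it \emph{proper} if $Z=\{F=0\}$ has codimension $c$ at $p$, and we then write $[Z]$ for the cycle defined by $F$. Points outside $Y$ count as regular and proper.

The \emph{normal form} of weight $m$ is the following family, with parameters $a_j,b_j$:
\begin{align*}
&\text{discriminant case:}&P_m&=z^{m+1}+\sum_{j\le m-1}a_jz^j,&Q_m&=\partial_zP_m;\\
&\text{resultant case:}&P_m&=z^{m}+\sum_{j\le m-2}a_jz^j,&Q_m&=\sum_{j\le m-1}b_jz^j .
\end{align*}
The variety $P_m=Q_m=0$ is smooth. Let $\Delta_m$ be the discriminant or resultant. The normal form of type $\lambda$ is the disjoint union of the families of weights $m_1,\dots,m_r$, over the product $\C^c$ of their parameter spaces. Our definitions apply to it factor by factor. Its equation $\Delta_\lambda=\prod\Delta_{m_i}$ is weighted homogeneous, with positive weights on the variables.

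For discriminants, the types $(1,1)$, $(2)$ and $(3)$ give the node, the cusp and the swallowtail. For resultants, $(2)$ gives the cross-cap.

A \emph{classifying map} at $p$ is a germ $\varphi=(\varphi_1,\dots,\varphi_r):(\C^n,p)\to(\C^c,0)$ with the following property. There are $\tau_i\in\OO$ with $\tau_i(p)=\gamma_i$ such that, near $(p,\gamma_i)$, the polynomials $P_{m_i}$ and $Q_{m_i}$ evaluated at $(\varphi_i(x),z-\tau_i(x))$ generate $\ideal{P,Q}$. In the discriminant case, the first of them must also be a unit times $P$.

\begin{Lemma}\label{lem:gen}
If $s_k(p)\ne0$, then $\ideal{P,Q}=\ideal{S_k,S_{k-1}}$ in $\OO[z]$.
\end{Lemma}
\begin{proof}
If $k=d$, then $S_{d-1}$ is a unit times the remainder of $Q$ by $P$. Otherwise write $S_j=U_jP+V_jQ$ with $\deg V_j<d-j$. Expanding the determinant that defines $S_{k-1}$ shows that the coefficient of $z^{d-k}$ in $V_{k-1}$ is $\pm L_Ps_k$. Hence the right side of
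\[(U_kV_{k-1}-U_{k-1}V_k)P=V_{k-1}S_k-V_kS_{k-1}\]
has degree $d$ and leading coefficient $\pm L_Ps_k^2$. The determinant on the left is therefore the unit $\pm s_k^2$.
\end{proof}

\begin{Lemma}\label{lem:class}
A classifying map exists. For any such map, $f$ is a unit times $\Delta_\lambda\circ\varphi$, and the components of $F$ and of $\varphi$ generate the same ideal of $\OO$. In the resultant case, the coefficients of $S_{k-1}$ generate the ideal of the $b$-components of $\varphi$.
\end{Lemma}
\begin{proof}
In the discriminant case, apply Weierstrass preparation to $P$ at each $\gamma_i$, and translate $z$ to remove the second coefficient. In the resultant case, do this for one of $P,Q$ that has order exactly $m_i$ at $\gamma_i$, and reduce the other modulo the result. This gives $\varphi$.

The module $A=\OO[z]/\ideal{P,Q}$ is the direct sum of its localizations at the $\gamma_i$. Both $f$ and $\Delta_\lambda\circ\varphi$ generate its zeroth Fitting ideal. Its Fitting ideal $J$ of index $k-1$ is generated by the entries of any $k\times k$ presentation matrix. By Lemma~\ref{lem:gen}, $J$ is therefore generated by the coefficients of $S_{k-1}$.

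We now compute $J$ from the normal form. In the discriminant case, the remainder of $P_m$ by $Q_m$ is $\sum(1-\frac j{m+1})a_jz^j$. So $J$ is generated by all components of $\varphi$, as required. In the resultant case, $J$ is generated by the $b$-components, and
\[S_k/s_k\equiv\prod_iP_{m_i}(\varphi_i,z-\tau_i)\pmod J.\]
By the discriminant case applied to this product, the coefficients of $T_{\ell-1}$ generate the ideal of the $a$-components modulo $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sets}]
By Lemma~\ref{lem:gen}, the gcd has degree $k$ exactly when $s_k\neq0$ and $S_{k-1}=0$, and it is then $S_k$. The same argument for $S_k$ and $\partial_zS_k$ gives the first claim.

The linear part of the $m\times m$ presentation matrix of the normal form is triangular. Its diagonal entries are $b_0$ in the resultant case and $a_0$ in the discriminant case. So the lowest term of $\Delta_m$ is a nonzero multiple of $b_0^m$, respectively $a_0^m$. The differential of $b_0\circ\varphi_i$, respectively $a_0\circ\varphi_i$, is that of one of two generators of $\ideal{P,Q}$ at $(p,\gamma_i)$. Hence $\Delta_{m_i}\circ\varphi_i$ has order at least $m_i$. If $X$ is smooth, its lowest term is the $m_i$th power of a nonzero linear form.
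\end{proof}

\begin{Lemma}\label{lem:model}
A normal form is regular at every point. So is the family of all monic polynomials, or of all pairs of monic polynomials, of given degrees.
\end{Lemma}
\begin{proof}
Splitting a monic polynomial into coprime factors is a local isomorphism on coefficients. For a pair of monic factors, replacing the one of larger degree by its remainder modulo the other is a submersion. So the classifying maps of the full families are submersions. They are invariant under translation of $z$. Finally, every monic polynomial of degree $m+1$, respectively every monic pair of degree $m$, is uniquely a translate of some $P_m$, respectively of some $(P_m,P_m+Q_m)$.
\end{proof}

A \emph{stratum} of $\C^c$ is the set of points where each of the $r$ factors has a prescribed type. By Lemma~\ref{lem:model}, a stratum of total type $\nu$ is smooth of codimension $c(\nu)$. Let $\Sigma_\nu\subset\C^c$ be the closure of the set of points of type $\nu$; thus $\Sigma_\lambda=\{0\}$.

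If $\psi$ classifies the normal form at $\varphi(x)$, then $\psi\circ\varphi$ is a classifying map at $x$. Hence $x$ has the type of $\varphi(x)$, and $x$ is regular exactly when $\varphi$ is transverse to the stratum at $x$. If $p$ is proper, then $\varphi$ is flat and all nearby points are proper.

\subsection{Plane curves}\label{sec:plane}

\begin{Theorem}\label{th:plane}
Let $n=2$ and $d\ge2$, and let $f$ be reduced at $p\in Y$. Put $\varepsilon=\delta_p(Y)-\sum_q\delta_q(X)$, where $q$ runs over the points above $p$. If $k\le2$, the multiplicity of $s_{11}=s_{10}=0$ at $p$ is $\varepsilon$. For every $k$, the point $p$ is a simple solution of this system if and only if $\varepsilon=1$.
\end{Theorem}
\begin{proof}
The curve $X$ is a complete intersection, and it is isomorphic to $Y$ over the smooth points of $Y$. So $A=\OO[z]/\ideal{P,Q}$ lies between $\OO/\ideal f$ and its normalization, and $\varepsilon=\dim A/(\OO\cdot1)$.

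If $k=1$, both numbers are zero. If $k=2$, Lemma~\ref{lem:gen} shows that $A/(\OO\cdot1)$ is generated by $z$, with the relations $s_{11}$ and $s_{10}-s_{11}s_{21}/s_{22}$. It is thus $\OO/\ideal{s_{11},s_{10}}$.

If $k\ge3$, this module needs $k-1$ generators, so $\varepsilon\ge2$. Moreover $s_{11}$ and $s_{10}$ are maximal minors of a matrix whose rank drops by $k-1$ at $p$. Both then vanish to order at least two.
\end{proof}

If $X$ is smooth, $\varepsilon=1$ means that $p$ is a node or an ordinary cusp. This is the criterion of \cite{IMP}.

\subsection{Regularity conditions and multiplicities}\label{sec:reg}

\begin{Theorem}\label{th:main}
Let $p\in Y$ have type $\lambda$. The following are equivalent.
\begin{enumerate}
\item[i.] $p$ is a regular solution of its deflation system.
\item[ii.] $n\ge c$, and $f=\Delta_\lambda(x_1,\dots,x_c)$ in suitable holomorphic coordinates at $p$.
\item[iii.] $n\ge c$, $f$ is reduced at $p$, and the germ $(\C^n,Y,p)$ is homeomorphic to $(\C^n,\{\Delta_\lambda=0\}\times\C^{n-c},0)$.
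\end{enumerate}
If $X$ is smooth above $p$, it suffices that iii hold for some type in place of $\lambda$.
\end{Theorem}

Suppose next that all points near $p$, except possibly $p$, are proper. If $c(\nu)=n$, then $\varphi^{-1}(\Sigma_\nu)\subset\{p\}$. Let $\#_\nu(p)$ be the degree of the intersection cycle $\varphi^*[\Sigma_\nu]$. By conservation of number, it counts the points of type $\nu$ near $p$ in any small perturbation whose points are all regular.

\begin{Theorem}\label{th:mult}
Consider two resultants, or two discriminants, $f$ and $f'$, reduced at $p$ and $p'$, with $X$ and $X'$ smooth above these points. Let $h:(\C^n,Y,p)\to(\C^n,Y',p')$ be a homeomorphism. Then $h$ preserves types and proper points, and the following hold.
\begin{enumerate}
\item[a.] If $p$ is proper, corresponding components of $[Z]$ and $[Z']$ have the same multiplicity.
\item[b.] If $n\ge4$ and all points near $p$, except possibly $p$, are proper, then $\#_\nu(p)=\#_\nu(p')$ for every type $\nu$ with $c(\nu)=n$.
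\end{enumerate}
\end{Theorem}

For $c=n$, part a concerns any isolated solution of the square system $F$. Part b also covers analogues of the cusp of a resultant curve, which is not a proper point. Indeed, for a resultant with $k=n$, Lemma~\ref{lem:class} identifies $\#_{(1^n)}(p)$ with the multiplicity of $p$ in the square system $S_{n-1}=0$. In the situation of b, this multiplicity is thus a topological invariant, and so is the regularity of that system.

The proofs use four known facts.
\begin{enumerate}
\item[(T1)] If a homeomorphism maps an irreducible analytic set onto a closed subset of an analytic set of the same dimension, the image is a union of irreducible components. Hence homeomorphisms of analytic sets preserve local branches and lift to normalizations \cite{BH,GL}.
\item[(T2)] The multiplicities of a proper intersection of irreducible analytic subsets of a manifold are positive and are computed by cup products \cite{BH}. Ambient homeomorphisms therefore preserve them.
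\item[(T3)] Let a germ $g$ have lowest term $g_m$, of degree $m$. The Lefschetz number of the $j$th power of its monodromy is $0$ for $0<j<m$, and is $\chi(\{g_m=1\})$ for $j=m$ \cite{AC,DL}. If $g$ is irreducible, its Milnor fibre is homotopy equivalent to the universal abelian cover of the local complement. Its homology and these numbers are then invariants of the embedded topological type.
\item[(T4)] The Milnor fibre of an isolated complete intersection singularity of dimension $N\ge1$ is a bouquet of $N$-spheres. There is at least one sphere if the germ is singular \cite{Ha,Lo}.
\end{enumerate}

When $f$ is reduced and $X$ is normal, $X$ is the normalization of $Y$. The branches of $Y$ at a point then correspond to the roots of the gcd, and they inherit their weights.

\begin{Lemma}\label{lem:weights}
Let $f,f'$ be reduced and let $h:(\C^n,Y,p)\to(\C^n,Y',p')$ be a homeomorphism. Assume either that $X$ and $X'$ are smooth, or that $h$ is as in Theorem~\ref{th:main}.iii. Then $X$ is normal, and $h$ preserves the weight of every branch at every point near $p$.
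\end{Lemma}
\begin{proof}
In both cases $X'$ is smooth. By the proof of Theorem~\ref{th:sets}, the lowest term of a branch of $Y'$ of weight $m$ is the $m$th power of a linear form. Its $m$th Lefschetz number is thus $m\ne0$. By (T3), the corresponding branch of $Y$ has multiplicity at most $m$. The first case follows by symmetry.

In the second case, let $N_j$ be the set where the gcd has degree at least $j$. Write $N_j'=N_j^*\times\C^{n-c}$, so that $N_j=\varphi^{-1}(N_j^*)$. The bound just proved and Theorem~\ref{th:sets} give $h(N_j)\subset N_j'$. In particular, $N_j$ has codimension at least $j$.

The set $N_j^*$ is a union of sets each defined by $j$ principal subresultants. By Lemma~\ref{lem:model}, $N_j^*\setminus N^*_{j+1}$ is smooth of codimension $j$. So $N_j^*$ has pure codimension $j$, and its components meet only in $N^*_{j+1}$. The preimage under $\varphi$ of each component contains $p$ and has pure codimension $j$. Two such preimages share no component, since it would lie in $N_{j+1}$. Thus the germ $N_j$ has at least as many components as $N_j'$, and (T1) forces $h(N_j)=N'_j$. So $h$ preserves the degree of the gcd.

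Take a transverse plane at a general point of a component of $N_2$. The corresponding section of $Y'$ is a node or a cusp. By (T2) and (T3), the section of $Y$ has two smooth transverse branches, or one branch with Milnor number two. So its delta invariant is one. Since the gcd has degree two, Theorem~\ref{th:plane} shows that the section of $X$ is smooth. Outside $N_2$, the function $f$ has order at most one and $X\cong Y$ is smooth.

Hence the complete intersection $X$ is smooth in codimension one, so it is normal. Each weight is at most the corresponding weight on $Y'$, and the sums agree. Therefore the weights agree.
\end{proof}

An \emph{arc} in a space $W$ is a holomorphic germ $(\C,0)\to W$, and its \emph{loop} is the image of a small positive circle.

\begin{Lemma}\label{lem:arcs}
Let $W$ be a normal complex space, $E\subset W$ a nowhere dense analytic subset, and $\eta\in H^1(W\setminus E,\Z)$. Suppose that $\eta$ vanishes on a meridian of each component of $E$ of codimension one. Then $\eta$ vanishes on the loop of every arc not contained in $E$.
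\end{Lemma}
\begin{proof}
We may assume that $N=\dim W\ge2$ and that the centre $w$ of the arc lies in $E$. There is an analytic set $E_0\subset E$, of codimension at least two in $W$, such that $\eta$ is trivial near each point of $E\setminus E_0$. Cut $W$ by $N-2$ general functions vanishing on the arc. Since the arc meets $E$ only at $w$, we obtain a surface germ that contains the arc, meets $E$ in dimension at most one, and meets $E_0$ at most at $w$.

Let $M$ be a resolution of a component containing the arc, in which the preimage of $E$ is a normal crossing divisor $\bigcup E_i$. Let $\rho_i$ be the value of $\eta$ on a meridian of $E_i$. The exact sequence of the pair gives $\sum\rho_i[E_i]=0$ in $H^2(M,\Z)$. We have $\rho_i=0$ unless $E_i$ lies over $w$. The intersection matrix of the curves over $w$ is negative definite \cite{Mu}, so all $\rho_i$ vanish. Thus $\eta$ extends to $M$. After a ramified reparametrization the arc lifts to $M$, where its loop bounds a disc.
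\end{proof}

From now on, primed functions are composed with $h$ or with its lifts. For a pair of functions $v,v'$ with the same zeros, and an arc not contained in these zeros, let $\omega(v)$ be the winding number of $v'/v$ along the loop. We write $v\sim v'$ if $\omega(v)=0$ for all such arcs. Let $D$ be the closure of the set of triples $(x,z_1,z_2)$, where $z_1\ne z_2$ are roots of the gcd at $x$.

\begin{Lemma}\label{lem:wind}
Let $f,f'$ be reduced and $X,X'$ normal. Assume that $h$ preserves weights and sends positive meridians of $Y$ to positive meridians of $Y'$. Assume also that the set of non-proper points is empty or has codimension at least four.
\begin{enumerate}
\item On $X$ we have $s_1\sim s_1'$. In the discriminant case, also $P_{zz}\sim P'_{zz}$.
\item Take an arc in $\C^n$ whose general point has type $(1^j)$, $j\ge2$, with $X$ smooth above that point. Reparametrize it so that the roots $z_1,\dots,z_j$ are single valued. Then
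\begin{equation}\label{eq:wind}
\omega(s_j)=2\sum_{a<b}\omega(z_a-z_b).
\end{equation}
\item On $D$ we have $z_1-z_2\sim z_1'-z_2'$. Hence both sides of \eqref{eq:wind} vanish.
\end{enumerate}
\end{Lemma}
\begin{proof}
Near a point of type $(1^j)$, let $z_a(x)$ be the roots of $S_j$ and put $f_a=S_{j-1}(x,z_a(x))$. By Lemma~\ref{lem:gen}, the $f_a$ are equations of the $j$ sheets of $Y$. The chain rule \cite[Theorem 4.1]{Kah} states that the $i$th subresultant of $S_j$ and $S_{j-1}$ is $\pm s_j^{2(j-1-i)}S_i$. For $i=0,1$ it gives, up to signs and powers of the unit $L_P$,
\begin{equation}\label{eq:sheets}
f=s_j^{1-j}\prod_af_a,\qquad
s_1=s_j^{2-j}\prod_{b\ne a}\frac{f_b}{z_b-z_a}\quad\text{on }\{f_a=0\}.
\end{equation}
These formulas also hold for $j=d$. By the assumption on meridians, $f_a'/f_a$ locally has a continuous logarithm on the complement of its sheet.

\emph{Part 1.} By Lemma~\ref{lem:arcs}, it suffices to consider meridians at general points of the divisor $\{s_1=0\}\subset X$. These lie over proper points of type $(1,1)$ or, in the discriminant case, $(2)$. For $(1,1)$ the claim follows from \eqref{eq:sheets} with $j=2$, and in the discriminant case $P_{zz}$ is a unit there.

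For $(2)$, normality makes $X$ and $X'$ smooth at such points, which means $da_0\wedge da_1\ne0$. So $Y$ and $Y'$ are products of a cusp with $\C^{n-2}$. On $X$ and $X'$, the functions $s_1$ and $P_{zz}$ have orders two and one. It remains to check that $h$ preserves the orientation of the meridian of this divisor, which is the trefoil knot itself. This is Dehn's chirality argument. The map $h$ induces an isomorphism of trefoil groups respecting peripheral subgroups. It sends the meridian $\mathfrak m$ to $\mathfrak m$ and the longitude $\mathfrak l$ to $\mathfrak l^{\pm1}$. Since $\mathfrak l\mathfrak m^6$ is central and $\mathfrak l^{-1}\mathfrak m^6$ is not, the sign is positive.

\emph{Part 2.} Let $U\subset S^1\times\C^n$ be a thin tube around the graph of the loop. The functions $z_a,f_a,z_a',f_a'$ are defined on $U$, numbered so that the sheets correspond. The class of $f'_a/f_a$ vanishes on a meridian, so it extends to a class $\alpha_a\in H^1(U,\Z)=\Z$. The quotient $f'/f$ has winding number zero on every loop in the complement of $Y$ in a ball. Hence the first formula in \eqref{eq:sheets} gives
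\[\sum_a\alpha_a=(j-1)\,\omega(s_j).\]
By Part 1, the class of $s_1'/s_1$ extends to $X\setminus\Sing X$. By Lemma~\ref{lem:arcs} with $E=\Sing X$, the extension vanishes on the lift of our loop to each sheet. Push this lift off the other sheets and apply the second formula in \eqref{eq:sheets}:
\[0=(2-j)\,\omega(s_j)+\sum_{b\ne a}\alpha_b-\sum_{b\ne a}\omega(z_b-z_a).\]
Summing over $a$ gives \eqref{eq:wind}, because $j(2-j)+(j-1)^2=1$.

\emph{Part 3.} The space $D$ has pure dimension $n-2$. By Lemma~\ref{lem:arcs} on its normalization, it suffices to treat a transverse arc at a general point of the divisor $z_1=z_2$. This divisor lies over a set of codimension three, so the centre of the arc is proper and has $c\le3$.

In the resultant case, the centre has a root of weight at least two, so its type is $(2)$. Then $s_2$ and $s_2'$ do not vanish there, and \eqref{eq:wind} gives $2\omega(z_1-z_2)=\omega(s_2)=0$. In the discriminant case, the centre has a root of weight at least three, so its type is $(3)$. Near it, $P_{zz}(x,z_1)$ is a unit times $(z_1-z_2)^2$ on $D$, and Part 1 applies.
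\end{proof}

\begin{Lemma}\label{lem:cycles}
Let $f,f'$ be reduced, $X,X'$ normal, and let $h$ preserve weights. Then assertion a of Theorem~\ref{th:mult} holds. If $X$ and $X'$ are smooth, so does assertion b.
\end{Lemma}
\begin{proof}
The map $h$ preserves types and dimensions, hence proper points. Say that two cycles \emph{match} if $h$ sends the components of one to those of the other, with equal multiplicities.

Suppose that effective cycles $\Gamma,\Gamma'$ match, that $v\sim v'$ on the support of $\Gamma$, and that $v$ vanishes identically on no component. Then $\dv(v)\cdot\Gamma$ and $\dv(v')\cdot\Gamma'$ match. Indeed, on the normalization of a component, $h$ sends a meridian of each component of $\{v=0\}$ to a meridian, up to sign. The orders of $v$ and $v'$ thus agree up to sign, and both are positive. Matching is also kept under finite projections that commute with $h$, since their degrees count preimages.

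We prove a by induction on $c$, and then b. In both cases we must match the cycles $\varphi^*[\Sigma_\nu]$ and $\varphi'^*[\Sigma_\nu]$, with $\nu=\lambda$ for a.

\emph{Reduction to one root.} Let $r\ge2$. For a, the cycle $[Z]$ is the proper intersection of the cycles $\varphi_i^*[0]$. These match by induction, and (T2) concludes. For b, the cycle $[\Sigma_\nu]$ is a sum of products $[\Sigma_{\nu_1}]\times\dots\times[\Sigma_{\nu_r}]$. A term with only one nonempty $\nu_i$ is an instance of b for one root. In any other term, the cycles $\varphi_i^*[\Sigma_{\nu_i}]$ have the expected positive dimension, match by a, and meet only at $p$. Again (T2) concludes.

\emph{One root.} Let $r=1$. We replace each input by the pull-back of the normal form under its classifying map. Since $Y$ is irreducible, $h$ preserves the orientations of all meridians or reverses them all. In the latter case we replace the second input by its complex conjugate, which changes no multiplicity. So Lemma~\ref{lem:wind} applies.

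For $\nu=(1)$ the claim holds because $f$ and $f'$ are reduced. Otherwise, assuming $\Sigma_\nu\neq\emptyset$, we choose an ordered type $\mu$ with $c(\mu)=c(\nu)-1$, and a function $v$, as follows.
\begin{enumerate}
\item[(1)] If $\nu$ has a part $m\ge2$ in the resultant case, split it into $1$ and $m-1$. If it has a part $m\ge3$ in the discriminant case, split it into $1$ and $m-2$. Place the two new parts first, and take $v=z_1-z_2$.
\item[(2)] In the discriminant case, if the largest part is $2$, lower it to $1$ and place it first. Take $v=P_{zz}(x,z_1)$.
\item[(3)] If $\nu=(1^n)$, which occurs only in b, take $\mu=(1^{n-1})$ and $v=s_{n-1}$.
\end{enumerate}

Let $D^*_\mu$ be the closure of the set of tuples $(y,z_1,z_2,\dots)$, where $y\in\C^c$ has type $\mu$ and the $z_a$ are its roots in the chosen order. Let $\Gamma$ be the pull-back of $[D^*_\mu]$ by $\varphi$. By the properness assumption, $\Gamma$ has the expected positive dimension, and its general points lie over proper points of type $\mu$. Over the stratum of type $\mu$, the projection of $D_\mu^*$ is a covering. So the multiplicities of $\Gamma$ are those of the deflation systems at these points, and $\Gamma$ matches $\Gamma'$ by assertion a for $\mu$.

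Lemma~\ref{lem:wind} gives $v\sim v'$ on $\Gamma$. Therefore the images in $\C^n$ of $\dv(v)\cdot\Gamma$ and $\dv(v')\cdot\Gamma'$ match.

In the normal form, $\Sigma_\nu$ is the set where, for some $z_a$, the product $\prod(z-z_a)^{\nu_a}$ divides $P$ and $Q$, respectively $\prod(z-z_a)^{\nu_a+1}$ divides $P$. In particular it is irreducible. The image of $\dv(v)\cdot[D^*_\mu]$ is thus a combination $\sum_\kappa n_\kappa[\Sigma_\kappa]$ with $c(\kappa)=c(\nu)$. Its coefficients are the same for both inputs, and $n_\nu>0$. Pull-back commutes with proper images and with intersection by divisors \cite[Chapter 6]{Fu}. So the cycles $\sum n_\kappa\varphi^*[\Sigma_\kappa]$ and $\sum n_\kappa\varphi'^*[\Sigma_\kappa]$ match.

For a, and in case (1), only $\kappa=\nu$ occurs. In case (2), every other $\kappa$ comes from a collision of $z_1$ with another marked root, so it falls under (1). In case (3), every other $\kappa$ falls under (1) or (2). Treating the cases in this order proves the lemma.
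\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mult}]
Combine Lemmas~\ref{lem:weights} and~\ref{lem:cycles}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $p$ is regular, $\varphi$ is a submersion by Lemma~\ref{lem:class}. Its components are then part of a coordinate system, and a weighted rescaling absorbs the unit. So i implies ii, which clearly implies iii.

We prove that iii implies i by induction on $c$. By Lemma~\ref{lem:weights}, $X$ is normal and the homeomorphism $h$ preserves weights. After renumbering factors of equal weight, $h$ maps $\varphi^{-1}(\Sigma)$ onto $\Sigma\times\C^{n-c}$ for each stratum $\Sigma$. In particular $p$ is proper. By Lemma~\ref{lem:cycles}, the complete intersection $Z=\varphi^{-1}(0)$ is generically reduced.

A point $x\in Y\setminus Z$ has a smaller value of $c$. It satisfies iii, because the normal form is regular at $h(x)$ and has the same type there. By induction $x$ is regular. So $\varphi$ is transverse to all strata other than $\{0\}$.

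It remains to show that $Z$ is smooth. Suppose not. Choose a one-dimensional stratum $\Sigma$ in the first factor, of weight $m$. In the discriminant case, take $P_m=(z-t)^m(z+mt)$, $t\ne0$. In the resultant case, take $Q_m=0$ and $P_m=(z-t)^{m-1}(z+(m-1)t)$, $t\neq0$, if $m\ge2$, and take $b_0\ne0$ if $m=1$. This stratum is a $\C^*$-orbit, so the normalization $\sigma:\C\to\overline\Sigma$ is a homeomorphism, with $\sigma(0)=0$.

Take a Whitney stratification compatible with $Z$, $\Sing Z$ and $\varphi^{-1}(\Sigma)$. Let $H$ be a normal slice at a point $q$ of a stratum that is open in $\Sing Z$. Then $Z\cap H$ is a complete intersection of positive dimension with an isolated singular point at $q$. By transversality, the space
\[W=\{(x,t)\in H\times\C:\ \varphi(x)=\sigma(t)\}\]
is a smoothing of $Z\cap H$ with parameter $t$. So the local homotopy type of $W\setminus\{t=0\}\cong\varphi^{-1}(\Sigma)\cap H$ is that of a bundle over a circle, whose fibre is the Milnor fibre of $Z\cap H$.

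By local triviality along the stratum of $q$, this is also the local homotopy type of $\varphi^{-1}(\Sigma)$ at $q$. Through $h$, it is that of $\Sigma\times\C^{n-c}$ at $h(q)$, namely a circle. The Milnor fibre is connected, so it is contractible. This contradicts (T4). Hence $Z$ is smooth and $p$ is regular.

The last sentence of the theorem follows from the first case of Lemma~\ref{lem:weights}.
\end{proof}

\begin{Remark}
The conditions in iii cannot be dropped. The discriminant of $z^2-x_1^2$ has a smooth zero set but is not reduced. The discriminant of $z^2-(x_1^2-x_2^3)$ is a cusp, whereas the type of the origin is $(1)$. Neither point is regular.

Nor can the homeomorphism be replaced by a homotopy equivalence of complements. Let $P=z^3-z$, and let $Q$ take the values $x_1$, $x_2$ and $x_1+x_2x_3$ at the roots of $P$. Then $X$ is smooth, and the origin has type $(1^3)$ and is not regular. Yet these three weighted homogeneous functions identify the complement of $Y$ with $(\C^*)^3$, the complement of the normal form.
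\end{Remark}

\begin{Remark}
For resultants, one may ask whether under $(A_1)$ the regularity of the smaller system $S_{k-1}=0$ is always a topological property. Our results give this when the gcd is square-free, when $n=2$, and when $k=n$ in the situation of Theorem~\ref{th:mult}.b. We do not prove it in general. For $n=3$ and finitely determined germs, see \cite{FPS}.
\end{Remark}

\section{Certified computation}\label{sec:algo}

In this section $P$ and $Q$ have rational coefficients, and $\Box g$ denotes a convergent interval extension of $g$. We work in a cube $B_0\subset\R^n$ such that $L_P$ does not vanish on the concentric cube $2B_0$. If the fibres are finite, subdivision and changes of chart reduce to this case.

\subsection{Checking regularity}

Regularity is generic. Suppose that the leading coefficients are nonzero constants. By Lemma~\ref{lem:model} and Sard's theorem, adding almost any polynomials in $z$ of lower degree to the input makes every point regular.

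It is also necessary for determining the local complex topology from approximate data. If $f$ is reduced, $X$ is smooth and $p$ is not regular, Theorem~\ref{th:main} shows that the topological type of $Y$ at $p$ occurs at no point of these perturbations.

Regularity can be tested without knowing the type.

\begin{Lemma}
Let $R=\C[z]/\ideal{P(p,z)}$, $1\le i\le n$ and $0\le j<d$. In the discriminant case, $p$ is regular if and only if the elements $P_{x_i}$ and $z^jP_z$ span $R$. In the resultant case, $p$ is regular if and only if the elements $(P_{x_i},Q_{x_i})$, $z^j(P_z,Q_z)$, $z^j(Q,0)$ and $z^j(0,Q)$ span $R^2$.
\end{Lemma}
\begin{proof}
The quotient by the elements indexed by $j$ is a direct sum over the $\gamma_i$. The $x$-derivatives define a linear map from $\C^n$ to this quotient. Up to isomorphism, this map is unchanged by invertible changes of the local equations and by translations of $z$ depending on $x$. For the pull-back of the normal form, the quotient is $\C^c$ and the map is $d\varphi(p)$.
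\end{proof}

Subdivide $B_0$ until, on each box, interval evaluation shows that some maximal minor of this family is nonzero. By compactness, the process stops exactly when all points of $B_0$ are regular.

\subsection{Certified isolation and local types}

Assume that all points of $B_0$ are regular. Starting from $B_0$, treat each cube $B$ as follows.
\begin{enumerate}
\item Let $k$ be the least index with $0\notin\Box s_k(2B)$, or $d$ if there is none. In the resultant case with $k\ge1$, let $\ell$ be the least index with $0\notin\Box t_\ell(2B)$, or $k-1$ if there is none. Otherwise let $\ell=0$.
\item If $k+\ell<n$, or if $k+\ell=n$ and $0\notin\Box F_{k,\ell}(B)$, discard $B$.
\item Else, if $k+\ell=n$ and the Krawczyk operator \cite{Kr} of $F_{k,\ell}$ maps $2B$ into its interior, output $2B$.
\item Else subdivide $B$.
\end{enumerate}

\begin{Lemma}
The algorithm terminates. Each output cube contains exactly one point with $c=n$, and every such point of $B_0$ lies in at least one output cube.
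\end{Lemma}
\begin{proof}
At a point of $2B$ the gcd divides $S_k$, so the two indices of this point are at most $k$ and $\ell$. If $k+\ell<n$, no point of $2B$ has $c=n$. If $k+\ell=n$, the points with $c=n$ are the zeros of $F_{k,\ell}$, by Theorem~\ref{th:sets}. This proves correctness.

An infinite run would give nested cubes converging to a point $p\in B_0$. Eventually $k$ and $\ell$ are the indices of $p$, and $k+\ell\le n$ by regularity. If $k+\ell<n$, the cube is discarded. Otherwise $p$ is a simple zero of $F_{k,\ell}$ lying in $B$. The Krawczyk image of $2B$ is then within $o(\operatorname{diam}B)$ of $p$, so the test succeeds.
\end{proof}

The type of an output point $p$ needs no further system. Let $G=P(p,z)$ in the discriminant case and $G=S_k(p,z)$ in the resultant case. The gcd $G_1$ of $G$ and $G_z$ is $S_k(p,z)$, respectively $T_\ell(p,z)$. So $U=G/G_1$ and $V=G_z/G_1$ can be enclosed to any precision. The roots of $U$ are simple, and the value of $V/U_z$ at each of them is its multiplicity in $G$, an integer.

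Finite precision therefore determines the weights, and which roots are real. The construction of $\varphi$ commutes with conjugation, so these data determine the real germ of $Y$ at $p$ up to a real analytic change of coordinates.

\end{document}
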